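# Guest's normal form for quantum D-modules, by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest proved that the flat connection of a quantized algebra can be gauged to a connection of Dubrovin type, from which one obtains a mirror transformation and a quantum product. His proof integrates the connection in a loop group and applies Birkhoff factorization. We give a proof that uses neither step. Each Taylor coefficient of the gauge transformation is the quotient in one division by a linear polynomial, and the remainder is the corresponding coefficient of the new connection. The same argument, including convergence, works at the singular point $q=0$.

## 1. The theorem and its earlier proofs

### Setting

We follow [G]. Let $q_i=e^{t_i}$ and $\partial_i=\partial/\partial t_i$ for $1\le i\le r$, and let $K$ be an algebra of functions of $q$. Let
$$\mathcal A=K[b_1,\dots,b_r]/(\mathcal R_1,\dots,\mathcal R_u)$$
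be free of rank $n$ over $K$, and suppose that it deforms an $n$-dimensional graded algebra $\mathcal A_0$ with $\deg b_i=2$.

Let $D^h$ be the ring generated by $K[h]$ and the $h\partial_i$. A *quantization* of $\mathcal A$ is a module $M=D^h/(D_1,\dots,D_u)$, free of rank $n$ over $K[h]$, such that $D_k$ becomes $\mathcal R_k$ under $h\partial_i\mapsto b_i$, $h\mapsto0$.

As in [G], fix standard monomials $m_j$ such that the $m_j(h\partial)$ form a basis of $M$ and the $m_j(b)$ form a basis of $\mathcal A$. On coordinate columns, $h\partial_i$ acts as $h\partial_i+h\Omega_i$. The matrix $h\Omega_i$ is polynomial in $h$, and its value $\omega_i$ at $h=0$ is multiplication by $b_i$ in $\mathcal A$. Put
$$\Omega=\sum\Omega_i\,dt_i,\qquad \omega=\sum\omega_i\,dt_i.$$
The connection $d+\Omega$ is flat because the $h\partial_i$ commute.

By the *graded setting* we mean the conventions used in [G, §§4–5]:

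* The $D_k$ are homogeneous, with $\deg h=2$, $\deg\partial_i=0$ and given degrees $\deg q_i$.
* The $h\Omega_i$ are holomorphic on a connected neighbourhood $V$ of $q=0$.
* The $m_j$ include $1,b_1,\dots,b_r$ and give a basis of $\mathcal A_0$.

We then identify $\mathbb C^n$ with $\mathcal A_0$, put $H^2=\operatorname{span}(b_1,\dots,b_r)$, and write $\cdot_q$ for the product of $\mathcal A$ at $q$. A matrix has *weight* $w$ if its $(k,j)$ entry is homogeneous of degree $w+\deg m_j-\deg m_k$. Weights add under multiplication. The matrix $h\Omega_i$ has weight 2, since $h\partial_i$ raises degree by 2.

At the origin we use the condition

> **(N)** The $h\Omega_i$ are holomorphic at $q=0$, and their values there are independent of $h$.

This is equivalent to Guest's assumption that his gauge transformation can be normalized by $L_+|_{q=0}=I$ (see §4).

### Statement

The main result of [G] is the gauge theorem, Proposition 3.2, together with its culmination, Theorem 5.3. We prove both, and also the Fano refinement. Guest's $L_+$ is our $g^{-1}$.

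**Theorem A.**

**(a) Normal form** ([G, 3.2]). *Let $q_0$ be a point where the form $\Omega$ is holomorphic, or let $q_0=0$ and assume (N). For every $\rho>0$ there are a neighbourhood $U$ of $q_0$ and a holomorphic map $g:U\times\{|h|<\rho\}\to GL_n(\mathbb C)$, with $g|_{q=q_0}=I$, such that*
$$g^{-1}\Omega g+g^{-1}dg=\frac1h\hat\omega,\qquad \hat\omega=Q_0\,\omega\,Q_0^{-1},\qquad Q_0=g^{-1}|_{h=0}.$$
*Moreover $d\hat\omega=\hat\omega\wedge\hat\omega=0$.*

*For (b) and (c), assume the graded setting and define Guest's product on $\mathcal A_0$ by*
$$u\circ v=Q_0\bigl(Q_0^{-1}u\cdot_qQ_0^{-1}v\bigr).$$

**(b) Homogeneity and the Fano case** ([G, 3.3(2b), 4.1, 4.2]). *Let $q_0=0$ and assume (N). Then $g$ and $g^{-1}$ have weight 0. If $\mu=\min\deg q_i>0$, they are polynomial in $q$ and $h$, and*
$$g^{-1}=e^X(I+hQ_1+h^2Q_2+\cdots),$$
*where $X$ lowers degree in $\mathcal A_0$ by at least $\mu$, and $Q_k$ lowers it by at least $\mu+2k$ for $k\ge1$. If $\mu\ge4$, then $\circ$ has unit $1$ and $\hat\omega=\sum(b_i\circ)\,dt_i$.*

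**(c) Mirror transformation** ([G, 5.3]). *Suppose that all $\deg q_i\ge0$, that $\Omega=\omega/h+\theta$ with $\theta$ independent of $h$, and that the coefficient of $1$ in the basis expansion of each $(h\partial_i)(h\partial_j)$ is independent of $h$. Near any $q_0\in V$ allowed in (a), the product $\circ$ is commutative and associative with unit $1$, and there is a change of variables $t\mapsto\hat t$ such that*
$$\hat\omega=\sum(b_i\circ)\,d\hat t_i .$$
*If $q_0=0$, the functions $\hat q_i=e^{\hat t_i}$ are holomorphic coordinates at $0$, and $\circ$ specializes there to the product of $\mathcal A_0$.*

The last hypothesis in (c) is Guest's condition on second-order Gröbner basis elements, which are the rules for expanding the quadratic monomials.

Theorems 4.3 and 4.4 of [G] apply this result to the Toda and GKZ modules. The construction and freeness of those modules are separate inputs, drawn from the literature in [G], and we do not reprove them.

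### Earlier proofs

* **Guest [G]** solves $dL=L\Omega$ in a loop group and factors $L=L_-L_+$ by Birkhoff's theorem [PS, Ch. 8]. Taking $L(q_0)=I$ reduces this to factorization near the identity, but both the integration and the factorization remain. The argument does not reach $q=0$, where the normalization is assumed. Amarzaya and Guest [AG] compute $L_+$ for flag manifolds by successive integrations.
* **Iritani [I1, I2]** works at $q=0$. He constructs a formal fundamental solution, factors it, and obtains generalized mirror transformations. Birkhoff factorization plays a similar role for Coates and Givental [CG].
* **Malgrange's method** (see [S]) expresses the factorization through the rigidity of the trivial bundle on $\mathbb P^1$.
* **Hinault, Yu, Zhang and Zhang [HYZZ]** prove a related extension theorem for framings by solving a system of partial differential equations recursively, in the formal and non-archimedean settings. This is the closest precedent I know.

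### What is new

The contribution is the proof in §2, which makes three simplifications.

1. We solve just one equation, the sum of the $r$ gauge equations, and we solve it by polynomial long division.
2. The individual equations then follow by looking at degrees in $h$. No compatibility condition has to be checked during the construction.
3. The division does not increase a suitable norm, so one quadratic inequality gives both convergence and invertibility.

The proof uses no fundamental solution, no existence theorem for differential equations and no factorization. Ordinary points and $q=0$ are handled together, with no nilpotence or nonresonance hypothesis. Parts (b) and (c) are read off from the same recursion.

Order-by-order normalization, the use of the Euler field (the "radial gauge") and majorants are classical ideas. Reading the mirror map from the action on the unit is also standard; see [I2]. Attributions and comparisons are from memory. No cited result is used in the proof of Theorem A.

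## 2. The normal form by long division

Let $x=(x_1,\dots,x_r)$ and $E_i=x_i\,\partial/\partial x_i$. Let $\mathcal S$ be the ring of formal series $f=\sum_{\alpha\in\mathbb N^r}f_\alpha x^\alpha$ whose coefficients are $n\times n$ matrix polynomials in $h$. Write $|\alpha|=\sum\alpha_i$. A series with $f_0=I$ is invertible in $\mathcal S$.

**Theorem B.** *Let $A_1,\dots,A_r\in\mathcal S$. Suppose that the operators $hE_i+A_i$ commute and that each $A_i|_{x=0}$ is independent of $h$. Then there is a unique $g\in\mathcal S$ with $g_0=I$ such that all the matrices*
$$C_i=g^{-1}(A_ig+hE_ig)$$
*are independent of $h$.*

*If the $A_i$ are polynomials in $h$ with coefficients holomorphic at $x=0$, then for every $\rho>0$ the series $g$ converges to an invertible holomorphic matrix for $|h|<\rho$ and $x$ sufficiently small.*

**Proof.** Put $E=\sum E_i$, $a=\sum A_i$ and $N=a_0$. For $\alpha\ne0$, define an operator on matrix polynomials in $h$ by
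$$T_\alpha Y=|\alpha|\,hY+[N,Y].$$
It raises the degree of every nonzero polynomial by exactly one. Every matrix polynomial can be written uniquely as
$$Z-T_\alpha Y,\qquad Z\text{ independent of }h. \tag{1}$$
This is long division: a leading term $h^kW$ with $k\ge1$ is removed by subtracting $T_\alpha(h^{k-1}W/|\alpha|)$. Uniqueness holds because $T_\alpha Y$ has positive degree when $Y\neq0$.

*Step 1: the summed equation.* We seek $g$ with $g_0=I$, and $c$ independent of $h$, such that
$$ag+hEg=gc.$$
The constant term says that $c_0=N$. For $\alpha\neq0$, the coefficient of $x^\alpha$ says that
$$\boxed{\;c_\alpha-T_\alpha g_\alpha=a_\alpha+\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}\bigl(a_\beta g_\gamma-g_\gamma c_\beta\bigr).\;} \tag{2}$$
The right side involves only earlier coefficients of $g$ and $c$. By (1), there is exactly one solution $(g,c)$. Any $g$ as in the theorem solves this equation with $c=\sum C_i$, so uniqueness is proved.

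*Step 2: the individual equations.* Define the $C_i$ using this $g$, so that $\sum C_i=c$. The operators $hE_i+C_i=g^{-1}(hE_i+A_i)g$ commute with one another, hence with their sum $hE+c$. Fix $i$ and put $f=C_i$. Then $hEf+[c,f]=hE_ic$, that is,
$$T_\alpha f_\alpha=h\,\alpha_ic_\alpha-\sum_{\substack{\beta+\gamma=\alpha\\ \beta\ne0}}[c_\beta,f_\gamma]\qquad(\alpha\neq0). \tag{3}$$
By hypothesis $f_0=A_i|_{x=0}$ is independent of $h$. If the $f_\gamma$ with $|\gamma|<|\alpha|$ are independent of $h$, the right side of (3) has degree at most one in $h$. Since $T_\alpha$ raises degree by one, $f_\alpha$ is independent of $h$. By induction, so is $C_i$.

*Step 3: convergence.* Use the operator norm on matrices, and enlarge $\rho$ so that $\rho\ge1+2\|N\|$. Give matrix polynomials the submultiplicative norm $\|\sum Y_kh^k\|=\sum\|Y_k\|\rho^k$. In (1), the terms $Z$ and $hY$ involve different powers of $h$, so
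$$\|Z-T_\alpha Y\|\ \ge\ \|Z\|+\bigl(|\alpha|\rho-2\|N\|\bigr)\|Y\|\ \ge\ \|Z\|+\|Y\|. \tag{4}$$
Choose $\varepsilon>0$ with $\sum_{\alpha\ne0}\|a_\alpha\|\varepsilon^{|\alpha|}\le\frac16$, and put
$$s_k=\sum_{0<|\alpha|\le k}\bigl(\|g_\alpha\|+\|c_\alpha\|\bigr)\varepsilon^{|\alpha|}.$$
Applying (4) to (2) and summing gives
$$s_{k+1}\le\tfrac16(1+s_k)+s_k^2.$$
Since $s_0=0$, induction gives $s_k\le\frac12$ for all $k$. Thus $g$ converges uniformly for $|x_i|\le\varepsilon$ and $|h|\le\rho$. It stays within $\frac12$ of $I$ there, so it is invertible. ∎

The coefficient of $h$ in (3) also recovers every $C_i$ from the remainders $c_\alpha$:
$$C_i=A_i|_{x=0}+\sum_{\alpha\ne0}\frac{\alpha_i}{|\alpha|}\,c_\alpha x^\alpha. \tag{5}$$

## 3. Proof of Theorem A

### Part (a)

Put $x=q-q_0$ and write $h\Omega=\sum A_i\,dx_i/x_i$. Flatness says that the $hE_i+A_i$ commute. If $\Omega$ is holomorphic at $q_0$, then $A_i$ is divisible by $x_i$ and so vanishes at $x=0$. If $q_0=0$, then $A_i=h\Omega_i$ and (N) applies.

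In either case Theorem B gives $g$ such that
$$\hat\omega:=g^{-1}(h\Omega)g+h\,g^{-1}dg=\sum C_i\,dx_i/x_i$$
is independent of $h$. Setting $h=0$ gives $\hat\omega=Q_0\omega Q_0^{-1}$. Flatness now reads $h\,d\hat\omega+\hat\omega\wedge\hat\omega=0$ identically in $h$, so both terms vanish. ∎

For the remaining parts, observe that $\circ$ is the product $\cdot_q$ transported by $Q_0$. It is therefore commutative and associative with unit $Q_01$, and
$$\hat\omega=\sum_i\bigl((Q_0b_i)\circ\bigr)\,dt_i. \tag{6}$$
If $q_0=0$, then $Q_0(0)=I$, so $\circ$ specializes at $0$ to the product of $\mathcal A_0$.

### Part (b)

Both $hI$ and $N$ have weight 2. Hence long division of a matrix of weight 2 produces a quotient of weight 0 and a remainder of weight 2. By induction in (2), $g_\alpha q^\alpha$ has weight 0 and $c_\alpha q^\alpha$ has weight 2.

It follows that the series
$$g-I,\qquad g^{-1}-I,\qquad X=\log Q_0,\qquad Q_0^{-1}g^{-1}-I$$
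have weight 0 and vanish at $q=0$. In any such series, a nonzero coefficient of $q^\alpha h^k$ has $\alpha\ne0$ and lowers degree in $\mathcal A_0$ by exactly $\deg q^\alpha+2k$.

If $\mu>0$, this number is at least $\mu|\alpha|+2k\ge\mu+2k$. This gives the stated bounds. It also gives polynomiality, because the degrees in $\mathcal A_0$ are bounded. If $\mu\ge4$, then $X$ kills $1$ and the $b_i$, so $Q_0$ fixes them, and (6) finishes the proof. ∎

### Part (c)

Let $\mathcal B$ be the space of matrices that kill $1$ and preserve $H^2$. It is closed under multiplication. Write $\theta=\sum\theta_i\,dt_i$.

Each $\theta_i$ takes values in $\mathcal B$. Indeed, $\theta_i1=0$ because $h\partial_i$ is itself a basis element. The vector $\theta_ib_j$ is the coefficient of $h$ in the expansion of $(h\partial_i)(h\partial_j)$, and its component along $1$ vanishes by hypothesis. Its component along an $m_k$ with $\deg m_k>2$ is a power series in $q$ of negative degree $2-\deg m_k$. This vanishes because all $\deg q_l\ge0$.

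Let $\Theta=\theta(E)$ be the coefficient of $h$ in $a$. Since $a$ has degree at most one in $h$, induction in (2) shows that every $g_\alpha$ is independent of $h$. The coefficient of $h$ in (2) is then
$$-|\alpha|\,g_\alpha=\Theta_\alpha+\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}\Theta_\beta\, g_\gamma .$$
Thus $g_\alpha\in\mathcal B$ for $\alpha\ne0$. So $Q_0=g^{-1}$ fixes $1$ and preserves $H^2$, and in particular $\circ$ has unit $1$.

The form $\hat\omega\,1=\sum(Q_0b_i)\,dt_i$ is closed by (a) and takes values in $H^2$. Let $\hat t=\sum\hat t_ib_i$ be a local primitive. Its Jacobian is the invertible matrix $Q_0|_{H^2}$, so the $\hat t_i$ are coordinates. Equation (6) becomes $\hat\omega=\sum(b_i\circ)\,d\hat t_i$.

When $q_0=0$, formula (5) gives the primitive explicitly:
$$\hat t=\sum_i t_ib_i+\sum_{\alpha\ne0}\frac{q^\alpha}{|\alpha|}\,c_\alpha1.$$
The series converges by Step 3. Hence $\hat q_i=q_i(1+O(q))$, and these are holomorphic coordinates at $0$. ∎

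## 4. Complements

These remarks are not needed for the proof.

**Condition (N) loses nothing.** Suppose that a gauge transformation as in (a) is holomorphic at $q=0$ and equals $I$ there. Setting $q=0$ in $h\Omega_i=(g\hat\omega_i-h\partial_ig)g^{-1}$ gives (N). The converse is part (a).

Proposition 4.1 of [G] uses this normalization tacitly, and needs it. For the operator $(h\partial)^2-h(h\partial)-q$, with $\deg q=4$, we have $\operatorname{tr}\Omega=dt$ and $\operatorname{tr}\omega=0$. The trace of the gauge equation forces $\det Q_0$ to be a constant multiple of $q$, so $Q_0$ cannot be unipotent.

**We recover Guest's normalized gauge transformation.** A priori, the Taylor coefficients at $q=0$ of his $L_+^{-1}$ are power series in $h$ rather than polynomials. They still satisfy (2). Here $N$ is multiplication by $\sum b_i$ in $\mathcal A_0$, so $\operatorname{ad}N$ is nilpotent. If $T_\alpha\sum Y_kh^k$ is independent of $h$, then $|\alpha|Y_k=-[N,Y_{k+1}]$ for all $k$, and iteration gives $Y_k=0$. Thus uniqueness in (1) holds for power series too, and $L_+=g^{-1}$.

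**Agreement with quantum cohomology.** Let $K$ consist of polynomials or of holomorphic germs at $0$. Let $\mathcal A_0$ be the cohomology of a manifold, and let $B_i(q)$ be small quantum multiplication by $b_i$. Suppose that the $D_k$ are quantum differential operators, meaning that they kill $1$ when $h\partial_i$ acts as $h\partial_i+B_i$. This is the geometric input that [G] takes from Kim and Givental for flag manifolds and Fano toric manifolds.

Let $F$ be the matrix with columns $m_j(h\partial+B)1$. Then
$$F|_{q=0}=I,\qquad h\partial_iF+B_iF=F\,h\Omega_i.$$
So (N) holds, and uniqueness in Theorem B gives $g=F^{-1}$ and $\hat\omega_i=B_i$. The normal form is therefore the Dubrovin connection.

**Example: the cubic threefold.** Take
$$D=(h\partial)^4-3q(3h\partial+h)(3h\partial+2h),\qquad\deg q=4,$$
with basis $(h\partial)^j$ for $0\le j\le3$. In terms of matrix units $e_{kj}$, we have $a=N+qa_1$, where
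$$N=e_{10}+e_{21}+e_{32},\qquad a_1=6h^2e_{03}+27h\,e_{13}+27e_{23}.$$
Dividing $a_1$ by $T_1$ gives
$$g_1=-(6h\,e_{03}+6e_{02}+21e_{13}),\qquad c_1=6e_{01}+15e_{12}+6e_{23}.$$
The next dividend is $a_1g_1-g_1c_1=36e_{03}$, so $g_2=0$ and $c_2=36e_{03}$. All later terms vanish by weight. Two divisions thus give the known products
$$b\circ b=b^2+6q,\qquad b\circ b^2=b^3+15qb,\qquad b\circ b^3=6qb^2+36q^2.$$

## References

* [AG] A. Amarzaya and M. A. Guest, *Gromov–Witten invariants of flag manifolds, via D-modules*, J. London Math. Soc. 72 (2005).
* [CG] T. Coates and A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007).
* [G] M. A. Guest, *Quantum cohomology via D-modules*, Topology 44 (2005); arXiv, June 2002.
* [HYZZ] T. Hinault, T. Y. Yu, C. Zhang and S. Zhang, *Decomposition and framing of F-bundles and applications to quantum cohomology*, arXiv preprint, 2024.
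* [I1] H. Iritani, *Quantum D-modules and equivariant Floer theory for free loop spaces*, Math. Z. 252 (2006).
* [I2] H. Iritani, *Quantum D-modules and generalized mirror transformations*, Topology 47 (2008).
* [PS] A. Pressley and G. Segal, *Loop Groups*, Oxford University Press, 1986.
* [S] C. Sabbah, *Isomonodromic Deformations and Frobenius Manifolds*, Springer, 2007.
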